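\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\newcommand{\R}{\mathbf R}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\pf}[1]{\medskip\noindent{\it Proof#1:}\ }
\newcommand{\bull}{\hfill\rule{6pt}{6pt}\medskip}

\begin{document}
\title{Necessary and Sufficient Conditions for the $L^1-L^\infty$ Estimate for the Schr\"odinger Equation on the Line\thanks{{\sc ams} classification 35P, 35Q, 34B, 34L and 81U.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the potentials $V\in L^1(\R)$ with negative part in $L^1_1$ for which the Schr\"odinger group satisfies the $L^1-L^\infty$ estimate with decay $t^{-1/2}$. The estimate holds if and only if $\int_{|x|>R}|V|\,dx=O(1/R)$ and every zero--energy solution that vanishes at both ends of the line is $O(1/|x|)$. For $V\geq0$ the first condition alone decides. For potentials of arbitrary sign that satisfy the first condition, we prove that the estimate is equivalent to the boundedness of the scattering solutions, and also to the same estimate for the heat semigroup. For $V\in L^1_1$ we obtain a constant that depends only on $\int|x||V|\,dx$.
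\end{abstract}

\section{Introduction}

The solution of the free Schr\"odinger equation on the line,
\begin{equation}
i\frac{\partial}{\partial t}u=H_0u,\qquad u(0,x)=\phi(x),\qquad H_0:=-\frac{d^2}{dx^2},
\end{equation}
is the convolution of $\phi$ with $(4\pi it)^{-1/2}e^{ix^2/4t}$. Its size is therefore at most $(4\pi t)^{-1/2}\|\phi\|_{L^1}$. We ask for which potentials this decay persists.

Let $V$ be real and locally integrable, and let $H:=H_0+V$ be the form sum. Let $P_c$ be the spectral projector of $H$ for $(0,\infty)$; for our potentials it is the projector onto the continuous subspace. Writing $\|\cdot\|_{p\to q}$ for the operator norm from $L^p$ to $L^q$, the estimate in question is
\begin{equation}\label{D}
\|e^{-itH}P_c\|_{1\to\infty}\leq Ct^{-1/2},\qquad t>0.
\end{equation}
By interpolation it gives, for $1\leq p\leq2$ and $1/p+1/p'=1$,
\begin{equation}\label{Dp}
\|e^{-itH}P_c\|_{p\to p'}\leq Ct^{-(1/p-1/2)},\qquad t>0.
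\end{equation}
It also gives the space--time estimates \cite{KT} on which nonlinear scattering theory is based.

Let $L^1_\gamma$ consist of the functions with $\int(1+|x|)^\gamma|V|\,dx<\infty$. After the work of Journ\'e, Soffer and Sogge \cite{JSS} in three or more dimensions, Weder \cite{We} proved (\ref{D}) for $V\in L^1_\gamma$. He needed $\gamma>3/2$ in the generic case and $\gamma>5/2$ in the exceptional case, when there is a half--bound state. Goldberg and Schlag \cite{GS} lowered these exponents to $1$ and $2$, and pointed to inverse--square decay as the natural threshold. Egorova, Kopylova, Marchenko and Teschl \cite{EKMT} reached $\gamma=1$ in both cases. As far as we know, this is the best general result.

Outside $L^1_1$ the results known to us concern tails of a prescribed form. Schlag, Soffer and Staubach \cite{SSS} obtained weighted estimates for smooth potentials with inverse--square asymptotics that come from manifolds with conical ends. Bessel operators on the half--line and their perturbations are treated in \cite{KoT} and \cite{KTT}. Hoshiya and Taira \cite{HT} recently proved (\ref{D}) for smooth attractive potentials that behave like $-|x|^{-\mu}$, $0<\mu<2$. They also sketched a heuristic argument for the repulsive case and posed its justification as a problem.

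We denote $V_\pm:=\max(\pm V,0)$ and
\begin{equation}
M(V):=\sup_{R>0}\,R\int_{|x|>R}|V(x)|\,dx .
\end{equation}
This quantity is invariant under the scaling $V\mapsto\lambda^{-2}V(x/\lambda)$. It is finite if $V\in L^1_1$, and also if $|V|\leq C(1+|x|)^{-2}$. Let $\LL:=-d^2/dx^2+V$ be the differential expression. By a solution at energy $e$ we mean a solution of $\LL u=eu$. Our main result is the following.

\begin{theorem}\label{main}
(The $L^1-L^\infty$ estimate). Suppose that $V\in L^1$ and $V_-\in L^1_1$. Then (\ref{D}) holds if and only if both of the following conditions are satisfied.

\noindent (i) $M(V)<\infty$.

\noindent (ii) Every solution of $\LL u=0$ that tends to zero both as $x\to\infty$ and as $x\to-\infty$ is $O(1/|x|)$.
\end{theorem}

For $V\in L^1_1$ both conditions are automatic, so the theorem contains the estimates of \cite{We}, \cite{GS} and \cite{EKMT}. To illustrate (ii), take $u=(1+x^2)^{-\ell/2}$ with $\ell>0$ and
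$$V=\frac{u''}{u}=\ell\,\frac{(\ell+1)x^2-1}{(1+x^2)^2}.$$
Then (\ref{D}) fails for $\ell<1$. It holds for $\ell\geq1$, although zero is then an eigenvalue. Goldberg \cite{Go} showed that rapidly decaying zero--energy eigenfunctions are likewise harmless in three dimensions.

\begin{corollary}\label{pos}
(Nonnegative potentials). Let $V\geq0$. Suppose that either $V\in L^1$, or $V$ is smooth and $|V^{(n)}(x)|\leq C_n(1+|x|)^{-\mu-n}$ for some $\mu>0$ and all $n\geq0$. Then (\ref{D}) holds if and only if $M(V)<\infty$. In that case the constant depends only on $M(V)$.
\end{corollary}

In particular, $V=c(1+x^2)^{-\mu/2}$ with $c,\mu>0$ satisfies (\ref{D}) exactly when $\mu\geq2$. This answers the problem of \cite{HT} in the negative. It also shows that $L^1_1$ cannot be replaced by $L^1_\gamma$ in \cite{EKMT} for any $\gamma<1$.

The hypothesis on $V_-$ cannot be dropped from Theorem \ref{main}: for $1<\mu<2$ the potentials of \cite{HT} are integrable, violate (i) and satisfy (\ref{D}). Under (i), however, there is a criterion without any sign condition. Let $f_1(x,k)$, $f_2(x,k)$ be the Jost solutions, $T(k)$ the transmission coefficient, and $\psi_j:=Tf_j$ the scattering solutions. The analogue of (\ref{Dp}) for the heat semigroup is
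\begin{equation}\label{Hp}
\|e^{-tH}P_c\|_{p\to p'}\leq At^{-(1/p-1/2)},\qquad t>0.
\end{equation}

\begin{theorem}\label{equiv}
(Potentials of arbitrary sign). Suppose that $V\in L^1$ and $M(V)<\infty$. The following are equivalent.

\noindent (a) The estimate (\ref{D}) holds.

\noindent (b) $\sup\{|\psi_j(x,k)|:x\in\R,\ k>0,\ j=1,2\}<\infty$.

\noindent (c) The estimate (\ref{Hp}) holds with $p=1$.

\noindent The constant in (a) can be bounded in terms of $M(V)$ and the constant in (b) or (c).
\end{theorem}

Here $H$ may have a zero eigenvalue and infinitely many negative eigenvalues.

\begin{corollary}\label{unif}
(The uniform estimate). For $V\in L^1_1$, (\ref{D}) holds with a constant that depends only on an upper bound for $\int|x||V(x)|\,dx$.
\end{corollary}

Thus the constant stays bounded as a generic potential approaches an exceptional one. The proofs in \cite{GS} and \cite{EKMT} rest on Wiener's lemma and do not give such a bound.

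\begin{corollary}\label{inv}
(Inverse--square tails). Suppose that $V\in L^1$ and that $\int_{\pm x>1}|x|\,|V-a_\pm x^{-2}|\,dx<\infty$ for some real $a_\pm$. Then (\ref{D}) holds if and only if (ii) does. If $\min(a_+,a_-)<0$, both always hold.
\end{corollary}

When (\ref{D}) fails, the heat semigroup still determines the range of $p$ in (\ref{Dp}), up to its endpoint.

\begin{theorem}\label{Lp}
(The $L^p-L^{p'}$ estimate). Suppose that $V\in L^1$, $M(V)<\infty$ and $1<p<2$. Then (\ref{Dp}) implies (\ref{Hp}). Conversely, (\ref{Hp}) implies (\ref{Dp}) with $p$ replaced by any exponent in $(p,2]$.
\end{theorem}

We do not claim the endpoint in this converse, and we do not treat rough potentials that are not integrable.

Theorems \ref{equiv} and \ref{Lp} are proven in Section 2. As in \cite{We}, we use the generalized Fourier maps, and we exploit that more than half a derivative in $k$ makes a Fourier transform integrable. As in \cite{GS} and \cite{EKMT}, we estimate the Jost solutions in a Banach algebra. Since the Jost solutions need not have a limit at $k=0$, we do not expand them there. We work instead on each scale $k\approx\lambda$. In the region $|x|\lesssim1/\lambda$, where $V$ is not a perturbation, regularity in $k$ comes from a convexity property (Lemma \ref{conv}). In Section 3 we prove that (i) is necessary, by testing the spectral representation on Dirichlet ground states of suitable intervals. Section 4 deals with (ii).

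The letter $C$ denotes positive constants that may change from line to line.

\section{The $L^p-L^{p'}$ Estimate}

In this section $V\in L^1$. We first recall the standard facts that we need; see \cite{DT} and Chapter 5 of \cite{Ya}. For $k>0$ the Jost solutions are $f_1=e^{ikx}m_1$ and $f_2=e^{-ikx}m_2$, where
\begin{equation}\label{volt}
m_1(x,k)=1+\int_x^\infty D_k(y-x)V(y)m_1(y,k)\,dy,\qquad D_k(\xi):=\frac{e^{2ik\xi}-1}{2ik},
\end{equation}
and $m_2$ solves the reflected equation. With the reflection coefficients $R_j$ we have
\begin{equation}\label{scat}
\psi_1=Tf_1=R_2f_2+\overline{f_2},\qquad \psi_2=Tf_2=R_1f_1+\overline{f_1},\qquad |T|^2+|R_j|^2=1 .
\end{equation}
The $\psi_j$ are continuous in $(x,k)$. Since $|D_k(\xi)|\leq\min(\xi,1/k)$, iteration of (\ref{volt}) and (\ref{scat}) give
\begin{equation}\label{crude}
|\psi_j(x,k)|\leq2\exp\int_0^\infty\min(y,1/k)\,|V(\pm y)|\,dy,\qquad \pm x\geq0 .
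\end{equation}
Put $\FF_jf(k):=(2\pi)^{-1/2}\int\overline{\psi_j(x,k)}f(x)\,dx$. The pair $(\FF_1,\FF_2)$ maps $P_cL^2$ unitarily onto $L^2(0,\infty)\oplus L^2(0,\infty)$, and
\begin{equation}\label{spec}
(\varphi(H)P_cf,f)=\sum_{j=1}^2\int_0^\infty\varphi(k^2)|\FF_jf(k)|^2dk
\end{equation}
for $\varphi$ bounded and Borel. The wave operators exist and are complete. More precisely, $\|e^{-itH}P_cf-e^{-itH_0}g\|_{L^2}\to0$ as $t\to-\infty$, where $\hat g(k)=\FF_1f(k)$ and $\hat g(-k)=\FF_2f(k)$ for $k>0$.

\begin{lemma}\label{nec}
Let $1\leq p<2$. If (\ref{Dp}) holds, then (\ref{Hp}) holds. If (\ref{D}) holds, then the $\psi_j$ are bounded.
\end{lemma}

\pf{} By complex conjugation (\ref{Dp}) also holds for negative times. For $f\in L^p\cap L^2$ let $v_t(k):=|2t|^{1/2}|(e^{-itH}P_cf)(2tk)|$. Then $\|v_t\|_{L^{p'}}\leq C\|f\|_{L^p}$. By the large--time asymptotics of the free group (\cite{RS}, Theorem IX.31), $v_t\to|\hat g|$ in $L^2$ as $t\to-\infty$. Hence $\|\FF_jf\|_{L^{p'}}\leq C\|f\|_{L^p}$. For $p=1$ this says that the $\psi_j$ are bounded. For every $p$, (\ref{spec}) and H\"older's inequality give $(e^{-tH}P_cf,f)\leq Ct^{-(1/p-1/2)}\|f\|_{L^p}^2$. This implies (\ref{Hp}), because $e^{-tH}P_c\geq0$.
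\bull

Let $\CC$ be the Banach algebra of H\"older continuous functions of $k$, with exponent $3/4$, on $[1/2,2]$ or on a subinterval that will be clear from the context. Given $0<r\leq1$, we denote
$$I:=[-r,r],\qquad\Gamma u:=(u(-r),u'(-r),u(r),u'(r)).$$

\begin{lemma}\label{ext}
(The exterior region). Suppose that $M(V)<\infty$. The following bounds depend only on $M(V)$ and $r$.

\noindent (a) The functions $m_1(x,\cdot)$, $m_1'(x,\cdot)$ for $x\geq r$, and $m_2(x,\cdot)$, $m_2'(x,\cdot)$ for $x\leq-r$, are bounded in $\CC$.

\noindent (b) Write a solution at energy $k^2$, $1/2\leq k\leq2$, as
$$u=\alpha_1f_1+\beta_1\overline{f_1}=\alpha_2f_2+\beta_2\overline{f_2}.$$
The matrix that takes $\Gamma u$ to $(\alpha_1,\beta_1,\alpha_2,\beta_2)$ and its inverse are bounded in $\CC$. Moreover, $u=\beta_2\psi_1+\beta_1\psi_2$, $|\Gamma\psi_j|\leq C$, and $|u(x)|+|u'(x)|\leq C|\Gamma u|$ for $|x|\geq r$.
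\end{lemma}

\pf{} For $\xi\geq0$ we have $\|e^{2ik\xi}\|_\CC+\|D_k(\xi)\|_\CC\leq C(1+\xi)^{3/4}$. A dyadic decomposition gives
$$Q:=\int_r^\infty(1+y)^{3/4}|V(y)|\,dy\leq C_rM(V).$$
For $x\geq r$, the $n$th term of the Volterra series of (\ref{volt}) therefore has norm at most $(CQ)^n/n!$ in $\CC$. Since $m_1'=-\int_x^\infty e^{2ik(y-x)}Vm_1\,dy$, this proves (a) for $m_1$. The case of $m_2$ is symmetric. Part (b) follows from (a) and (\ref{scat}), because the Wronskian of $f_j$ and $\overline{f_j}$ is $\pm2ik$.
\bull

If $V$ is replaced by $\lambda^{-2}V(x/\lambda)$, then $\psi_j(x,k)$ is replaced by $\psi_j(x/\lambda,\lambda k)$, while $M(V)$ and the constant $A$ in (\ref{Hp}) do not change. In particular, Lemma \ref{ext} with $r=1/2$ gives
\begin{equation}\label{far}
|\psi_j(x,k)|+k^{-1}|\psi_j'(x,k)|\leq C,\qquad |x|\geq\frac1{2k},\quad k>0 .
\end{equation}

We turn to the interior region. Let $B_+u$ be one of $u(r)$, $u'(r)$, and let $B_-u$ be one of $u(-r)$, $u'(-r)$. Denote by $H_B$ the realization of $\LL$ in $L^2(I)$ with the boundary conditions $B_\pm u=0$. Let $s_\pm(x,e)$ be the solution at energy $e$ with $B_\pm s_\pm=0$ whose other Cauchy datum at $\pm r$ is $1$. Put $W(e):=s_-'s_+-s_-s_+'$.

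If $e$ is not an eigenvalue of $H_B$, there are unique solutions $\Phi_\pm(x,e)$ with $B_\pm\Phi_\pm=1$ and $B_\mp\Phi_\pm=0$. Up to a constant sign, $\Phi_\pm=s_\mp/W$. The constant in the next lemma does not depend on $V$.

\begin{lemma}\label{conv}
(The interior region). Let $J:=(1-\delta,1+\delta)$, $0<\delta\leq1/2$, and suppose that $H_B$ has no eigenvalue in $\overline J$. For $|x|<r$, the supremum and the Lipschitz constant of $\Phi_\pm(x,\cdot)$ on $|e-1|\leq\delta/4$ are at most
\begin{equation}\label{rho}
C_\delta\left(\Big|\int_J\Phi_\pm(x,e)\,de\Big|+\Big|\int_Je\,\Phi_\pm(x,e)\,de\Big|\right).
\end{equation}
\end{lemma}

\pf{} By symmetry we consider $\Phi(e):=\Phi_+(x,e)$. We first show that on $J$
\begin{equation}\label{fact}
\Phi=\ell\,c,\qquad\hbox{with $\ell$ real and affine, and $c$ positive and convex.}
\end{equation}
Let $e_n$ and $\phi_n$ be the eigenvalues and the real normalized eigenfunctions of $H_B$. The diagonal of the Green function is
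$$g(e):=\frac{s_-(x,e)s_+(x,e)}{W(e)}=\sum_n\frac{\phi_n(x)^2}{e_n-e},$$
and it is strictly increasing on $\overline J$. Let $a\in\overline J$ be the point where $|g|$ is least. Then
$$h(e):=\frac{g(e)}{e-a}=\frac{g(a)}{e-a}+\sum_n\frac{\phi_n(x)^2}{(e_n-e)(e_n-a)} .$$
If $g(a)>0$ then $a$ is the left endpoint of $J$, and if $g(a)<0$ it is the right endpoint. So every nonzero term on the right is a positive multiple of $1/|e-t|$ with $t\notin J$. Sums of log--convex functions are log--convex. Hence $h$ is positive and log--convex on $J$.

The function $P(e):=s_+(x,e)$ is entire of order at most $1/2$. Its zeros are real, since they are eigenvalues of a self--adjoint problem on $[x,r]$. By Hadamard's theorem $P(e)=\hbox{const}\cdot e^m\prod(1-e/t_n)$. Thus $\log|P|$ is concave on any interval without zeros, and the same is true after a linear factor has been removed.

As $g=s_-P/W$ and $h>0$, the only possible zero of $P$ in $J$ is a simple zero at $a$. Now $\Phi=\pm g/P$. If $P$ has no zero in $J$, then $\Phi=\pm(e-a)\,h/|P|$. Otherwise $\Phi=\pm h/|P/(e-a)|$. In both cases the quotient is log--convex, which proves (\ref{fact}).

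Normalize $\ell(e)=\alpha+\beta e$ by $|\alpha|+|\beta|=1$, and let $\rho$ be the sum in parentheses in (\ref{rho}). Then
$$\int_J\ell^2c\,de=\int_J\ell\,\Phi\,de\leq\rho .$$
On each of the intervals $(1-\delta,1-\delta/2)$ and $(1+\delta/2,1+\delta)$, the integral of $\ell^2$ has a positive lower bound that depends only on $\delta$. If $|e-1|\leq\delta/2$, convexity implies that $c\geq c(e)$ on the whole of one of these two intervals. Hence $0<c(e)\leq C_\delta\rho$ for $|e-1|\leq\delta/2$. By convexity again, $c$ has Lipschitz constant at most $C_\delta\rho$ on $|e-1|\leq\delta/4$.
\bull

For the rest of this section we assume that $M(V)<\infty$ and that (\ref{Hp}) holds for some $1\leq p<2$. We put $q:=p'$. The constants depend only on $M(V)$, $A$ and the exponents.

\begin{lemma}\label{rep}
There are $r,\sigma\in(0,1/2)$ with the following property. For every $\lambda>0$ there is a bounded function $w_\lambda\geq1$ with
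\begin{equation}\label{w}
w_\lambda(x)=1\ \hbox{ for }|x|\geq r/\lambda,\qquad\|w_\lambda\|_{L^q(|x|<r/\lambda)}\leq C\lambda^{-1/q},
\end{equation}
such that, for $|k-1|\leq\sigma$,
\begin{equation}\label{amp}
\psi_j(x,\lambda k)=\sum_\pm e^{\pm i\lambda kx}a_{j,\lambda}^\pm(x,k),\qquad\|a_{j,\lambda}^\pm(x,\cdot)\|_\CC\leq Cw_\lambda(x).
\end{equation}
\end{lemma}

\pf{} By scaling we may take $\lambda=1$. Let $\Pi$ be the spectral projector of $H$ for $(0,4]$. By (\ref{Hp}), $\|\Pi f\|_{L^2}^2\leq C(e^{-H}P_cf,f)\leq C\|f\|^2_{L^p}$. Hence
\begin{equation}\label{bern}
\|\Pi\|_{p\to2}=\|\Pi\|_{2\to q}\leq C .
\end{equation}

{\it Step 1: solutions are not trapped in $I$.} By (\ref{bern}) and H\"older's inequality we can fix $r<1/2$ so that $\|\Pi f\|_{L^2}\leq\frac12\|f\|_{L^2}$ for all $f$ supported in $[-2r,2r]$. If in addition $f\in D(H)$ and $1/2\leq e\leq2$, then
$$\|(H-e)f\|_{L^2}\geq\tfrac12\|(1-\Pi)f\|_{L^2}\geq\tfrac14\|f\|_{L^2}.$$
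Take $f=\chi u$, where $u$ is a solution at energy $e$ and $\chi\in C_0^\infty(-2r,2r)$ equals $1$ on $I$. Then $(H-e)f=-2\chi'u'-\chi''u$ vanishes on $I$. Lemma \ref{ext}(b) now gives
\begin{equation}\label{notrap}
\|u\|_{L^2(I)}\leq C|\Gamma u| .
\end{equation}

{\it Step 2: the boundary conditions.} Let $U$ be the transfer matrix from $-r$ to $r$ at energy $1$. Up to sign, its four entries are the values of $W(1)$ for the four possible choices of $B_\pm$. We choose the $B_\pm$ that correspond to the entry of largest modulus. Since $\det U=1$, we have $|W(1)|\geq2^{-1/2}$. The Cauchy data of $s_-$ at $r$ and of $s_+$ at $-r$ are columns of $U$ and of $U^{-1}$, and these two matrices have the same entries up to sign and position. Therefore $|\Gamma\Phi_\pm(\cdot,1)|\leq C$.

Suppose that $1/2\leq e\leq2$ and $|\Gamma\Phi_\pm(\cdot,e)|\leq C$. Green's identity
$$\int_I\Phi_\pm(\LL-e)v\,dx=\big[\Phi_\pm'v-\Phi_\pm v'\big]_{-r}^r$$
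expresses the Cauchy datum of $v$ at $\pm r$ other than $B_\pm v$ in terms of $B_+v$, $B_-v$ and the integral on the left. Using (\ref{notrap}) for $\Phi_\pm$ we obtain
\begin{equation}\label{green}
|\Gamma v|\leq C\left(|B_+v|+|B_-v|+\|(\LL-e)v\|_{L^2(I)}\right).
\end{equation}
We apply this first with $e=1$ and with $v$ a solution at an energy $e'\in[1/2,2]$. By (\ref{notrap}) the last term is at most $C|e'-1||\Gamma v|$. So there is a $\delta\in(0,1/2]$ such that
$$|\Gamma v|\leq C(|B_+v|+|B_-v|)\qquad\hbox{whenever }|e'-1|\leq\delta .$$
Thus $H_B$ has no eigenvalue in $\overline J$, and $|\Gamma\Phi_\pm|\leq C$ on $\overline J$. We may now apply (\ref{green}) to $v=\Phi_\pm(\cdot,e')-\Phi_\pm(\cdot,e)$ with $e,e'\in\overline J$. It shows that $\Gamma\Phi_\pm$ has Lipschitz constant at most $C$ on $\overline J$.

{\it Step 3: the region $|x|\geq r$.} For $k^2\in\overline J$, let $N(k)$ be the $2\times2$ matrix that expresses $\Phi_\pm(\cdot,k^2)$ in the basis $\psi_1,\psi_2$. It is bounded in $\CC$, by Step 2 and Lemma \ref{ext}(b). Since
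\begin{equation}\label{psiPhi}
\psi_j=(B_+\psi_j)\Phi_++(B_-\psi_j)\Phi_-,
\end{equation}
the entries of $N^{-1}$ are the numbers $B_\pm\psi_j$, which are bounded. The identity
$$N(k)^{-1}-N(k')^{-1}=N(k)^{-1}\big(N(k')-N(k)\big)N(k')^{-1}$$
then shows that they are bounded in $\CC$. By (\ref{psiPhi}), so is $\Gamma\psi_j$. By Lemma \ref{ext}(b), so are $T$, $R_1$ and $R_2$. For $|x|\geq r$, (\ref{amp}) now follows from (\ref{scat}) and Lemma \ref{ext}(a).

{\it Step 4: the region $|x|<r$.} Each of the four continuous functions $\int_Je^n\Phi_\pm(x,e)\,de$, $n=0,1$, has the form $\sum_j\int h_j(k)\psi_j(x,k)\,dk$ with $|h_j|\leq C$ and $h_j$ supported in $[1/2,2]$. So it lies in the range of $\Pi$ and has $L^2$ norm at most $C$. By (\ref{bern}) its $L^q$ norm is at most $C$.

For $|x|<r$ let $w_1(x)$ be $1$ plus the sum of the moduli of these four functions. Then (\ref{w}) holds. Take $\sigma:=\delta/12$, so that $|k^2-1|\leq\delta/4$ when $|k-1|\leq\sigma$. By Lemma \ref{conv} and (\ref{psiPhi}), $\|\psi_j(x,\cdot)\|_\CC\leq Cw_1(x)$. We set $a^+_{j,1}:=e^{-ikx}\psi_j$ and $a^-_{j,1}:=0$.
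\bull

Put $\lambda_n:=(1+\sigma/2)^n$ for $n\in\mathbf Z$, and $w_n:=w_{\lambda_n}$. Fix a real $\chi\in C_0^\infty(1-\sigma,1+\sigma)$ with $\sum_n\chi(k/\lambda_n)^2=1$ for $k>0$. Let $X_n:=\chi(\sqrt{HP_c}/\lambda_n)$, so that $\sum_nX_n^2=P_c$ strongly. Let $G_n(t,x,y)$ be the kernel of $e^{-itH}X_n^2$.

\begin{lemma}\label{sum}
For all $t>0$ and $x,y\in\R$,
\begin{equation}\label{kersum}
\sum_n\frac{|G_n(t,x,y)|}{w_n(x)w_n(y)}\leq Ct^{-1/2}.
\end{equation}
\end{lemma}

\pf{} By (\ref{spec}) and (\ref{amp}), the $n$th term is at most $\lambda_n$ times the sum of the moduli of eight integrals
$$Z:=\int e^{-i\tau k^2+i\xi k}b(k)\,dk,\qquad\tau=t\lambda_n^2,\quad\xi=\lambda_n(\pm x\pm y).$$
Here $b$ is supported in $[1/2,2]$ and has H\"older norm of order $3/4$ at most $C$.

Such a $b$ is bounded in the Sobolev space of order $2/3$, and so $\|\hat b\|_{L^1}\leq C$. The free estimate then gives $|Z|\leq C\tau^{-1/2}$ for all $\xi$. We claim that
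\begin{equation}\label{nonstat}
|Z|\leq C(1+\tau)^{-3/4}\qquad\hbox{if }\xi\notin[\tau/2,8\tau].
\end{equation}
This is clear for $\tau\leq1$. For $\tau>1$, mollification gives a function $b_\tau$ supported in $[0.4,2.1]$ with $|b-b_\tau|\leq C\tau^{-3/4}$ and $|b_\tau'|\leq C\tau^{1/4}$. On that interval $|\xi-2\tau k|\geq\tau/4$, and one integration by parts proves (\ref{nonstat}).

For each choice of signs, $\xi/\tau=(\pm x\pm y)/(t\lambda_n)$ lies in $[1/2,8]$ for at most $C$ values of $n$. Each of these values contributes at most $C\lambda_n\tau^{-1/2}=Ct^{-1/2}$. The others contribute at most
$$C\sum_n\lambda_n(1+t\lambda_n^2)^{-3/4}\leq Ct^{-1/2}.$$
\bull

\pf{ of Theorem \ref{equiv}} Lemma \ref{nec} shows that (a) implies (b), and (\ref{spec}) shows that (b) implies (c). If (c) holds, then $q=\infty$ and $w_n\leq C$. So (a) follows from (\ref{kersum}).
\bull

\pf{ of Corollary \ref{unif}} Let $M_1:=\int|x||V|\,dx$. Then $M(V)\leq M_1$, and $|\psi_j|\leq2e^{M_1}$ by (\ref{crude}). Apply Theorem \ref{equiv}.
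\bull

\pf{ of Theorem \ref{Lp}} The first statement is in Lemma \ref{nec}. For the converse let $2<q_1<q$ and $\alpha:=q_1/2-1$. Consider the finite sums
$$T_z:=\sum_{|n|\leq n_0}w_n^{\beta(z)}e^{-itH}X_n^2\,w_n^{\beta(z)},\qquad\beta(z):=\alpha(1-z)-z .$$
For $\Re z=1$, (\ref{kersum}) gives $\|T_z\|_{1\to\infty}\leq Ct^{-1/2}$. For $\Re z=0$ we claim that $\|T_z\|_{2\to2}\leq C$. By the Cauchy--Schwarz inequality and $\sum X_n^2=P_c$, it is enough to prove that
\begin{equation}\label{orth}
\sum_n\|X_n(w_n^\beta-1)f\|_{L^2}^2\leq C\|f\|_{L^2}^2,\qquad\Re\beta=\alpha .
\end{equation}
The function $w_n^\beta-1$ vanishes almost everywhere outside the shells $S_m:=\{r/\lambda_{m+1}\leq|x|<r/\lambda_m\}$, $m\geq n$. By (\ref{amp}), $G_n(0,x,x)\leq C\lambda_nw_n(x)^2$. Hence, by H\"older's inequality and (\ref{w}), the square of the Hilbert--Schmidt norm of $X_n(w_n^\beta-1)1_{S_m}$ is at most
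$$C\lambda_n\int_{S_m}w_n^{q_1}dx\leq C(\lambda_n/\lambda_m)^{1-q_1/q}.$$
This decays geometrically in $m-n$, and Young's inequality on $\mathbf Z$ gives (\ref{orth}).

Since $\beta(1-2/q_1)=0$, Stein's interpolation theorem (\cite{RS}, Appendix to IX.4) yields
$$\Big\|\sum_{|n|\leq n_0}e^{-itH}X_n^2\Big\|_{q_1'\to q_1}\leq Ct^{-(1/2-1/q_1)} .$$
It remains to let $n_0\to\infty$.
\bull

\section{Necessity of the Decay Condition}

From now on constants may depend on $V$. In this section we assume only that $V$ is locally integrable, that $V_-\in L^1_1$, and the following.

\medskip\noindent
(B) Formula (\ref{spec}) holds, for $f\in L^2$ of compact support, with some measurable family $\psi_j(x,k)$, $j=1,2$, of solutions at energy $k^2$ such that $|\psi_j(x,k)|\leq K$.
\medskip

We shall prove that $M(V)<\infty$. Since $V_-\in L^1_1$, the operator $H_0-V_-$ has finitely many negative eigenvalues \cite{DT}, and so does $H$. Thus $1-P_c$ has finite rank. We fix $x_0\geq1$ so large that
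\begin{equation}\label{x0}
\int_{|x|\geq x_0}|x|V_-\,dx\leq\frac14
\end{equation}
and that $\|P_cf\|_{L^2}^2\geq\frac12\|f\|_{L^2}^2$ for all $f$ supported in $|x|\geq x_0$.

For $J=[a,b]\subset[x_0,\infty)$ let $E(J)$ be the lowest Dirichlet eigenvalue of $\LL$ on $J$. A function in the form domain satisfies $|f(x)|^2\leq x\|f'\|_{L^2}^2$. So (\ref{x0}) gives $E(J)\geq\frac34\pi^2|J|^{-2}$. Put $\kappa:=E(J)^{1/2}$, and let $\phi\geq0$ be the normalized eigenfunction, extended by zero. By Green's identity,
\begin{equation}\label{coef}
\Big|\int\phi\,\overline{\psi_j}\,dx\Big|\leq\min\left(K|J|^{1/2},\ \frac{|\phi'(a)\psi_j(a,k)|+|\phi'(b)\psi_j(b,k)|}{|k^2-\kappa^2|}\right).
\end{equation}
On the other hand, (\ref{spec}) gives
\begin{equation}\label{mass}
\sum_j\int_0^\infty\Big|\int\phi\,\overline{\psi_j}\,dx\Big|^2dk\geq\pi .
\end{equation}
Recall that $|k^2-\kappa^2|\geq\kappa|k-\kappa|$, and that $\int_\R\min(\alpha,\beta/|s|)^2ds=4\alpha\beta$ for $\alpha,\beta>0$. Hence (\ref{coef}) and (\ref{mass}) imply
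\begin{equation}\label{flux}
\kappa\leq3K^2|J|^{1/2}\left(|\phi'(a)|+|\phi'(b)|\right).
\end{equation}

\begin{lemma}\label{ground}
There is a constant $C$ such that $E(I)\leq C|I|^{-2}$ for every compact interval $I\subset[x_0,\infty)$.
\end{lemma}

\pf{} Write $I=[z-L,z+L]$, and suppose that $E(I)^{-1/2}<\epsilon L$ with $0<\epsilon<1/10$. We show that $\epsilon$ is bounded below in terms of $K$. For $J=[a,b]\subset I$ define
$$\Theta(J):=E(J)^{-1/2}-\epsilon\,d(J),\qquad d(J):=|a-z|+|b-z|+2(b-a).$$
With the convention that $E(J)^{-1/2}=0$ when $a=b$, this is a continuous function on a compact triangle. For short intervals centered at $z$ we have $E(J)^{-1/2}\sim|J|/\pi$ and $d(J)=3|J|$. So the maximum of $\Theta$ is positive, and it is attained at some $J$ with $a<b$. For this $J$,
$$\epsilon\,d(J)<E(J)^{-1/2}\leq E(I)^{-1/2}<\epsilon L .$$
Hence $J$ lies in the interior of $I$.

Hadamard's formulas $\partial_bE=-\phi'(b)^2$ and $\partial_aE=\phi'(a)^2$ show that moving an endpoint outwards increases $E^{-1/2}$ at the rate $\phi'^2/(2\kappa^3)$. It increases $d$ at a rate of at most $3$. By maximality,
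\begin{equation}\label{slope}
\phi'(a)^2\leq6\epsilon\kappa^3,\qquad\phi'(b)^2\leq6\epsilon\kappa^3 .
\end{equation}

Next we shrink $J$, using the IMS localization formula \cite{CFKS}. Let $\vartheta$ be $0$ on the first third of $J$, $\pi/2$ on the last third, and linear in between. The energies of $\phi\cos\vartheta$ and $\phi\sin\vartheta$ add up to $\kappa^2+\int\vartheta'^2\phi^2dx$. So one of the two intervals $J'$ obtained by deleting an outer third of $J$ satisfies $E(J')\leq\kappa^2+23|J|^{-2}$. Consequently,
$$E(J')^{-1/2}\geq\kappa^{-1}-12\kappa^{-3}|J|^{-2},\qquad d(J')\leq d(J)-|J|/3 .$$
Since $\Theta(J')\leq\Theta(J)$, we find that $|J|^3\leq36/(\epsilon\kappa^3)$. Inserting this and (\ref{slope}) in (\ref{flux}) gives
$$\kappa\leq CK^2(\epsilon\kappa^3)^{-1/6}(\epsilon\kappa^3)^{1/2}=CK^2\epsilon^{1/3}\kappa$$
with an absolute constant $C$. Thus $\epsilon\geq(CK^2)^{-3}$.
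\bull

Lemma \ref{ground} excludes wide barriers. We now exclude thin ones, by showing that two strong barriers would trap a state between them.

\begin{lemma}\label{decay}
Under the assumptions of this section, $M(V)<\infty$.
\end{lemma}

\pf{} By symmetry, (\ref{x0}) and a dyadic summation, it suffices to show that $R\int_R^{2R}V_+dx$ is bounded for $R\geq2x_0$. Suppose that it is not. Given any $h>0$, there are then $R_1\geq2x_0$ and $R_2\geq4R_1$ with
$$\int_{R_i}^{2R_i}V_+\,dx\geq h/R_i,\qquad i=1,2.$$
Put $L:=R_2$. The constants below do not depend on $h$.

We integrate the identity $\frac12(|\psi_j|^2)''=|\psi_j'|^2+(V-k^2)|\psi_j|^2$ against a nonnegative cutoff that equals $1$ on $[R_i,2R_i]$ and is supported in $[R_i/2,3R_i]$. By (B) and (\ref{x0}),
$$\int_{R_i}^{2R_i}V_+|\psi_j|^2dx\leq\frac C{R_i}(1+k^2L^2).$$
Define
$$\Psi(x):=\sum_j\int_0^\infty\frac{|\psi_j(x,k)|^2}{(1+k^2L^2)^2}\,dk .$$
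Then $\int_{R_i}^{2R_i}V_+\Psi\,dx\leq C/(R_iL)$. Hence there are $a\in[R_1,2R_1]$ and $b\in[R_2,2R_2]$ with
\begin{equation}\label{small}
\Psi(a)+\Psi(b)\leq\frac C{hL}.
\end{equation}

Take $J=[a,b]$. Then $L/2\leq|J|\leq2L$, and $\kappa\leq C/L$ by Lemma \ref{ground}. We have $\phi'(a)>0>\phi'(b)$, $-\phi''\leq(\kappa^2+V_-)\phi$ and $\phi(x)\leq x\|\phi'\|_{L^\infty}$ on $J$. Therefore
$$\|\phi'\|_{L^\infty}\leq\int_J(\kappa^2+V_-)\phi\,dx\leq\kappa^2|J|^{1/2}+\tfrac14\|\phi'\|_{L^\infty},$$
and so $\|\phi'\|_{L^\infty}\leq CL^{-3/2}$.

Let $0<\eta\leq1$. In (\ref{mass}) we use the first bound of (\ref{coef}) when $|k-\kappa|\leq\eta/L$, and the second bound otherwise. In the second case
$$|k^2-\kappa^2|\geq|k-\kappa|^2\geq C^{-1}\eta^2L^{-2}(1+k^2L^2).$$
With (\ref{small}) this gives
$$\pi\leq C\eta+C\eta^{-4}L\,(\Psi(a)+\Psi(b))\leq C\eta+C\eta^{-4}h^{-1}.$$
Taking first $\eta$ small and then $h$ large, we reach a contradiction.
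\bull

\pf{ of Corollary \ref{pos}} Since $V\geq0$, we have $P_c=1$. By the Trotter formula the kernel of $e^{-tH}$ lies between $0$ and $(4\pi t)^{-1/2}$. If $M(V)<\infty$, then $V\in L^1$, and Theorem \ref{equiv} gives (\ref{D}) with a constant that depends only on $M(V)$.

Conversely, assume (\ref{D}). By Lemma \ref{decay} it suffices to verify (B). For $V\in L^1$ this was done in Lemma \ref{nec}. In the smooth case $H$ has no eigenvalues (\cite{RS}, Theorem XIII.58). The theorem on the asymptotic velocity (\cite{DG}, Section 4.4) then states that, for $\varphi\in C_0^\infty(0,\infty)$,
$$e^{itH}\varphi(|x|/2t)e^{-itH}\to\varphi(\sqrt H)\qquad\hbox{strongly as }t\to\infty .$$
For $\varphi\geq0$ and $f\in L^1\cap L^2$, (\ref{D}) now gives
\begin{equation}\label{dens}
(\varphi(\sqrt H)f,f)\leq C\|f\|_{L^1}^2\int\varphi(k)\,dk .
\end{equation}
In particular, the $2\times2$ spectral matrix in the Weyl--Kodaira--Titchmarsh expansion of $H$ is absolutely continuous. Taking the square root of its density we obtain (\ref{spec}) with a measurable family of solutions $\psi_j$. By (\ref{dens}), $|\FF_jf(k)|\leq C\|f\|_{L^1}$ for almost every $k$, simultaneously for all $f$ in a countable $L^1$--dense set of test functions. Hence $|\psi_j(\cdot,k)|\leq C$ for almost every $k$. We redefine $\psi_j$ as zero on the remaining null set, and (B) follows.
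\bull

\section{Zero--Energy Solutions}

In this section $V\in L^1$ and $M(V)<\infty$. If $u$ is a real solution at energy zero, the oscillation of $u'$ on $[R,2R]$ is at most $M(V)R^{-1}\sup_{[R,2R]}|u|$. With the mean value theorem this gives
\begin{equation}\label{loc}
\sup_{[R,2R]}\left(|u|+R|u'|\right)\leq C\sup_{[R,2R]}|u|\leq C\Big(\frac1R\int_R^{2R}u^2dx\Big)^{1/2}.
\end{equation}
The same holds on $[-2R,-R]$. The next lemma also has a version for the left half--line.

\begin{lemma}\label{maxp}
Suppose that $x_0\geq1$ and $\int_{x_0}^\infty xV_-dx\leq1/4$. Let $x_0\leq x_1<R$ and $0\leq kR\leq1/2$. If $(\LL-k^2)v=g$ on $[x_1,R]$, then on this interval
\begin{equation}\label{mp}
|v(x)|\leq2|v(x_1)|+2x\Big(\frac{|v(R)|}R+\int_{x_1}^R|g|\,dy\Big).
\end{equation}
\end{lemma}

\pf{} Let $Q:=V_-+k^2$, so that $\int_{x_1}^RyQ\,dy\leq1/2$. By Kato's inequality, $-|v|''\leq Q|v|+|g|$. The Dirichlet Green function of $-d^2/dx^2$ on $[x_1,R]$ lies between $0$ and $\min(x,y)$. Write the right--hand side of (\ref{mp}) as $2(\alpha+\beta x)$; increasing $\alpha$ slightly, we may assume that $\alpha>0$. Then
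$$|v(x)|\leq\alpha+\beta x+\int_{x_1}^R\min(x,y)Q(y)|v(y)|\,dy .$$
As $\min(x,y)(\alpha+\beta y)\leq y(\alpha+\beta x)$, the number $m:=\sup|v(x)|/(\alpha+\beta x)$ satisfies $m\leq1+m/2$.
\bull

\begin{lemma}\label{suff}
If $V_-\in L^1_1$ and (ii) holds, then the $\psi_j$ are bounded.
\end{lemma}

\pf{} Fix $x_0$ as in (\ref{x0}). By (\ref{mp}), the zero--energy Dirichlet problem on $[x_0,R]$ with values $1$ at $x_0$ and $0$ at $R$ has a solution bounded by $2$. Letting $R\to\infty$ along a sequence, we obtain a real zero--energy solution $u_+$ with $u_+(x_0)=1$ that is bounded on $[x_0,\infty)$. Again by (\ref{mp}),
\begin{equation}\label{mono}
\sup_{x\geq x_1}|u_+(x)|\leq2|u_+(x_1)|,\qquad x_1\geq x_0 .
\end{equation}
We define $u_-$ in the same way on the left, with $u_-(-x_0)=1$.

By (\ref{crude}) we only have to consider small $k$. Let $\psi:=\psi_j(\cdot,k)$, $R:=1/(2k)$, $c_\pm:=\psi(\pm x_0)$ and $c:=|c_+|+|c_-|$. The functions $v_\pm:=\psi-c_\pm u_\pm$ vanish at $\pm x_0$, and they satisfy $(\LL-k^2)v_\pm=k^2c_\pm u_\pm$. Put
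$$\eta:=k+ck^2+c\sum_\pm\Big(k|u_\pm(\pm R)|+k^2\int_{x_0}^R|u_\pm(\pm y)|\,dy\Big).$$
Note that $\eta\leq Ck(1+c)$. By (\ref{far}) and (\ref{mp}), $|v_\pm(x)|\leq C\eta|x|$ for $x_0\leq\pm x\leq R$. Using the equation on the fixed interval $|x|\leq x_0+1$, we deduce that
\begin{equation}\label{v}
|v_\pm(x)|\leq C\eta(1+|x|)\ \hbox{ for }-x_0\leq\pm x\leq R,\qquad|v_\pm'(x)|\leq C\eta\ \hbox{ for }|x|\leq x_0 .
\end{equation}
Together with (\ref{far}) this gives $\|\psi\|_{L^\infty}\leq C(1+c)$. It remains to bound $c$.

By (\ref{v}), the Cauchy data at $0$ of $c_+u_+-c_-u_-=v_--v_+$ are $O(\eta)$. If $u_+$ and $u_-$ are linearly independent, then $c\leq Ck(1+c)$, and $c$ is bounded for small $k$.

Suppose that they are dependent, and write $u:=u_+$ and $u_-=\beta u$. Then $|c_+-\beta c_-|\leq C\eta$. So for small $k$
\begin{equation}\label{either}
c\leq C(1+|c_+|),\qquad c\leq C(1+|c_-|).
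\end{equation}

Assume first that $u$ does not tend to zero at one of the ends, say at $+\infty$. By (\ref{mono}), $\inf_{x\geq x_0}u>0$. By (\ref{loc}),
$$\int_{x_0}^XyVu\,dy=[yu'-u]_{x_0}^X$$
is bounded in $X$. Since $V_-\in L^1_1$, it follows that $\int_0^\infty y|V|\,dy<\infty$. Then (\ref{crude}) bounds $c_+$, and (\ref{either}) bounds $c$.

Finally, assume that $u$ tends to zero at both ends. By (ii) and (\ref{loc}), $|u(x)|\leq C(1+|x|)^{-1}$ and $|u'(\pm R)|\leq Ck^2$. Hence $\eta\leq k+Cck^2\log(1/k)$. Green's identity and (\ref{far}) give
$$k^2\int_{-R}^R\psi u\,dx=[\psi u'-\psi'u]_{-R}^R=O(k^2).$$
By (\ref{v}) and $|c_+-\beta c_-|\leq C\eta$, we have $|\psi-c_+u|\leq C\eta(1+|x|)$ on all of $[-R,R]$. Therefore
$$|c_+|\int_{-R}^Ru^2dx\leq C+C\eta R\leq C+Cck\log(1/k).$$
With (\ref{either}) this bounds $c$ for small $k$.
\bull

\begin{lemma}\label{neczero}
Suppose that $H$ has finitely many negative eigenvalues and that (\ref{Hp}) holds with $p=1$. Then (ii) holds.
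\end{lemma}

\pf{} Let $u\not\equiv0$ be a real zero--energy solution that tends to zero at both ends. Take $\chi\in C_0^\infty(-2,2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$. For $R\geq1$ put
$$f:=\chi(x/R)u,\qquad n(R):=\sup_{R\leq|x|\leq2R}|u(x)| .$$
By (\ref{loc}), $\|Hf\|_{L^2}\leq CR^{-3/2}n(R)$.

Let $P_-$ and $P_0$ be the projectors onto the negative spectral subspace and onto the kernel of $H$. The eigenfunctions in the range of $P_-$ are bounded and finite in number, so $\|P_-f\|_{L^\infty}\leq C\|Hf\|_{L^2}$. By (\ref{Hp}), $\|e^{-tH}P_c\|_{2\to\infty}\leq Ct^{-1/4}$. Since
$$P_cf=e^{-R^2H}P_cf+\int_0^{R^2}e^{-tH}P_cHf\,dt,$$
we obtain
\begin{equation}\label{proj}
\|f-P_0f\|_{L^\infty}\leq CR^{-1/2}\|P_cf\|_{L^2}+Cn(R).
\end{equation}
The right--hand side tends to zero as $R\to\infty$. So $u$ is a locally uniform limit of elements of the kernel of $H$. The kernel has dimension at most one, and hence $u$ spans it.

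Normalize $\|u\|_{L^2}=1$, and put $\mu(R):=\int_{|x|>R}u^2dx$. Then
$$\|P_cf\|_{L^2}=\|P_c(f-u)\|_{L^2}\leq\mu(R)^{1/2},$$
and $n(R)\leq C(\mu(R)/R)^{1/2}$ by (\ref{loc}). Fix $x_1$ with $u(x_1)\neq0$. For $R>|x_1|$,
$$|(f-P_0f)(x_1)|=|u(x_1)|\int(1-\chi(x/R))u^2dx\geq|u(x_1)|\,\mu(2R).$$
Thus (\ref{proj}) gives $\mu(2R)\leq C(\mu(R)/R)^{1/2}$. In terms of $b(R):=R\mu(R)$ this reads $b(2R)\leq Cb(R)^{1/2}$. By iteration $b$ is bounded for large $R$, and so $n(R)\leq C/R$.
\bull

\pf{ of Theorem \ref{main}} If (i) and (ii) hold, then (\ref{D}) follows from Lemma \ref{suff} and Theorem \ref{equiv}. Conversely, assume (\ref{D}). By Lemma \ref{nec} the $\psi_j$ are bounded and (\ref{Hp}) holds with $p=1$. Lemma \ref{decay} gives (i), and then Lemma \ref{neczero} gives (ii).
\bull

\pf{ of Corollary \ref{inv}} Clearly $M(V)<\infty$. If $a_+,a_-\geq0$, then $V_-\in L^1_1$ and Theorem \ref{main} applies. Suppose, for instance, that $a_+<0$.

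Let $v$ be a solution at energy $k^2$, and let $0\leq kR\leq1/2$. In the variable $s=\log x$, the vector $Y=(v,xv')$ satisfies
$$\frac{dY}{ds}=\begin{pmatrix}0&1\\a_+&1\end{pmatrix}Y+\begin{pmatrix}0&0\\x^2(V-k^2)-a_+&0\end{pmatrix}Y .$$
Both eigenvalues of the first matrix have positive real part, so its backward flow is bounded. The integral of the norm of the second matrix over $0\leq s\leq\log R$ is bounded uniformly in $k$ and $R$. By Gronwall's inequality,
\begin{equation}\label{back}
|v(x)|+x|v'(x)|\leq C\left(|v(R)|+R|v'(R)|\right),\qquad1\leq x\leq R .
\end{equation}
For $k=0$, (\ref{back}) and (\ref{loc}) show that no nontrivial solution tends to zero at $+\infty$. Hence (ii) holds.

For small $k>0$ take $v=\psi_j$ and $R=1/(2k)$. Then (\ref{back}) and (\ref{far}) bound $\psi_j$ on $[1,\infty)$, and they bound its Cauchy data at $1$. So $\psi_j$ is bounded, uniformly in $k$, on every fixed half--line $[-x_0,\infty)$. On the rest of the line we use the same argument if $a_-<0$, and Lemma \ref{maxp} with (\ref{far}) if $a_-\geq0$. The remaining values of $k$ are covered by (\ref{crude}). Theorem \ref{equiv} now gives (\ref{D}).
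\bull

\end{document}
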